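\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{{\bm\alpha}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\bt}{{\bm\tau}}
\newcommand{\be}{{\bm\eta}}
\newcommand{\eps}{\varepsilon}

\title[Rectangular shrinking targets by packing]{Rectangular shrinking targets for non-singular matrices: a proof by packing}
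\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beresnevich, Datta, Ghosh and Ward (2024) which extends the shrinking target results of Kim (2007) and Shapira (2013) to the weighted $S$-arithmetic setting. The proof consists of one count of disjoint rectangles followed by Steinhaus's argument on difference sets. It uses no successive minima, transference or independence estimates, and it handles all sets of places at once.
\end{abstract}

\maketitle

\section{Introduction}

Given an orbit of a dynamical system and a sequence of neighbourhoods closing down on a point, the shrinking target problem asks whether the orbit enters these neighbourhoods infinitely often. For translations of a torus this is a question of inhomogeneous Diophantine approximation in which the matrix is fixed and the target varies. Its metric theory goes back to Kurzweil \cite{Kurzweil}. On the circle, D.~H.~Kim \cite{Kim07} showed that at the critical rate irrationality is the only hypothesis needed.

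\begin{theorem}[Kim]
If $\theta\in\R\setminus\Q$, then almost every $\gamma\in\R$ satisfies
$$
\liminf_{a\to\infty}\; a\min_{b\in\Z}|a\theta-b-\gamma|=0 .
$$
\end{theorem}

Tseng \cite{Tseng} found a shorter proof, and Shapira \cite{Shapira} used homogeneous dynamics to pass to higher dimensions under a non-singularity hypothesis. Beresnevich, Datta, Ghosh and Ward \cite{BDGW} then allowed arbitrary weights and an arbitrary finite set $S$ of places of $\Q$. Their proof has two stages. First, Minkowski's second theorem and strong approximation, applied separately for $\infty\in S$ and $\infty\notin S$, show that suitably large rectangles around the orbit \emph{cover} all targets. Then a lemma on limsup sets \cite[Lemma 5.7]{BDGWnull} allows the rectangles to be shrunk at the cost of a null set.

In this note we prove their theorem without either stage. Non-singularity says, by its very definition, that small rectangles around the orbit form a \emph{packing}. Adding up their volumes gives a set of well approximable targets of positive measure. Its translates by the orbit are again well approximable, and they fill the orbit closure up to a null set.

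The real case has several other proofs, often as part of more general results. These go through transference and well distribution or ubiquity \cite{Mosh,TKim,HW,MN}, or through the space of lattices \cite{MRS}. Two recent papers are closer to ours. T.~Kim and Neckrasov \cite{KN} deduce the unweighted real case from a criterion valid for every real matrix. They obtain positive measure from disjoint balls, lattice point counts and quasi-independence on average, and full measure from a zero-one law based on dense translations \cite[\S6]{KN}. Wang \cite{Wang}, who treats real vectors under a coprimality constraint, starts from the same packing as we do and continues with Weyl equidistribution and a second moment estimate. The general scheme of getting positive measure from separated orbit points and full measure from invariance is older; see for instance Chaika's work on interval exchanges \cite{Chaika}. Thus we claim neither ingredient as new. Our point is that the two alone give the whole weighted $S$-arithmetic theorem. Different scales never have to be compared, and even the density of the orbit comes out of the packing, with no appeal to Kronecker's theorem.

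\subsection{The special case of real tori}
Fix positive \emph{weights} $\bt=(\tau_1,\dots,\tau_n)$ and $\be=(\eta_1,\dots,\eta_m)$ with the same sum $\sigma$. For $\bx\in\R^n$ and $\ba\in\Z^m$ write
$$
|\bx|_\bt=\max_i|x_i|^{1/\tau_i},\qquad |\ba|_\be=\max_j|a_j|^{1/\eta_j}.
$$

\begin{definition}\label{def:real}
A real $m\times n$ matrix $\bal$ is \emph{$(\bt,\be)$-non-singular} if, for some $c>0$, there are arbitrarily large $H$ for which the system
$$
|\ba\bal-\bb|_\bt<cH^{-1},\qquad |\ba|_\be\le H
$$
has no solution $(\ba,\bb)\in\Z^{m+n}\setminus\{\bm0\}$. (For $H\ge c$, any such solution has $\ba\ne\bm0$.)
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BDGW}}]\label{thm:real}
If $\bal$ is a $(\bt,\be)$-non-singular real matrix, then almost every $\bg\in\R^n$ satisfies
$$
\liminf_{|\ba|_\be\to\infty}\;|\ba|_\be\min_{\bb\in\Z^n}|\ba\bal-\bb-\bg|_\bt=0 .
$$
\end{theorem}

This is the case $S=\{\infty\}$ of the main theorem, to which we now turn.

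\section{The $S$-arithmetic setting and the main theorem}

Let $S$ be a finite non-empty set of places of $\Q$, and let $S^*$ be the set of primes in $S$. Put
$$
\Q_S=\prod_{\nu\in S}\Q_\nu,\qquad
\cO=\{x\in\Q_S: x_p\in\Z_p\text{ for all }p\in S^*\},
$$
where $\Q_\infty=\R$, and embed $\Z$ diagonally. The Haar measure $\mu$ on $\Q_S^n$ is the product of Lebesgue measure in each real coordinate and the Haar measure giving $\Z_p$ mass $1$ in each $p$-adic coordinate.

Set $\omega=m$ if $\infty\in S$, and $\omega=m+n$ otherwise. Fix positive weights $\bt=(\tau_{i,\nu})_{1\le i\le n,\,\nu\in S}$ and $\be=(\eta_\ell)_{1\le\ell\le\omega}$ with
\begin{equation}\label{eq:weights}
\sum_{i,\nu}\tau_{i,\nu}=\sum_{\ell}\eta_\ell=:\sigma .
\end{equation}
The normalisation $\sigma=\omega$ of \cite{BDGW} will not be needed. For $\bx\in\Q_S^n$ and $\bv=(\ba,\bb)\in\Z^m\times\Z^n$ let
$$
|\bx|_\bt=\max_{i,\nu}|x_{i,\nu}|_\nu^{1/\tau_{i,\nu}},\qquad
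h(\bv)=\max_{1\le\ell\le\omega}|v_\ell|^{1/\eta_\ell}.
$$
In the notation of \cite{BDGW}, the \emph{height} $h(\bv)$ is $|\ba|_\be$ if $\infty\in S$ and $|(\ba,\bb)|_\be$ if $\infty\notin S$. To an $m\times n$ matrix $\bal$ over $\Q_S$ we attach
$$
L\bv=\ba\bal-\bb,\qquad \Gamma=L(\Z^{m+n}),\qquad X_\bal=\Gamma+\cO^n .
$$
Note that $X_\bal=\cO^n$ when the entries of $\bal$ are integral at every $p\in S^*$. In particular $X_\bal=\R^n$ when $S=\{\infty\}$.

\begin{definition}\label{def:S}
The matrix $\bal$ is \emph{$(\bt,\be)$-non-singular} if there are $c>0$ and an unbounded set $\cH\subset[1,\infty)$ such that
\begin{equation}\label{eq:nonsing}
|L\bv|_\bt\ge cH^{-1}\quad\text{whenever } H\in\cH,\ \bv\in\Z^{m+n}\setminus\{\bm0\}\text{ and } h(\bv)\le H .
\end{equation}
\end{definition}

Replacing each $H$ by $\lfloor H\rfloor$ and $c$ by $c/2$, we may and do take $\cH\subset\N$.

\begin{theorem}[{\cite[Theorem 2.4]{BDGW}}]\label{thm:main}
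Let $\bal$ be a $(\bt,\be)$-non-singular $m\times n$ matrix over $\Q_S$. Then almost every $\bg\in X_\bal$ has the following property: for each $\eps>0$, the system
\begin{equation}\label{eq:main}
|\ba\bal-\bb-\bg|_\bt<\eps H^{-1},\qquad h(\ba,\bb)\le H
\end{equation}
has a solution $(\ba,\bb)\in\Z^{m+n}$ for infinitely many $H\in\N$. Equivalently, almost every $\bg\in X_\bal$ satisfies
\begin{equation}\label{eq:liminf}
\liminf_{h(\ba,\bb)\to\infty}\;h(\ba,\bb)\,|\ba\bal-\bb-\bg|_\bt=0 .
\end{equation}
No $\bg\in\Q_S^n\setminus X_\bal$ has either property.
\end{theorem}

If $\infty\in S$, the height does not involve $\bb$, so \eqref{eq:liminf} can be written with a minimum over $\bb$ as in Theorem~\ref{thm:real}.

\begin{remark}
The statement in \cite{BDGW} lets $\bg$ range over $\Q_S^n$, while the proof there takes $\bal$ and $\bg$ to be integral at the finite places. When $S$ contains a prime, a restriction on $\bg$ is unavoidable. For example, take $S=\{5\}$, $m=n=1$, $\tau=2$, $\be=(1,1)$ and $\alpha=\sqrt{-1}\in\Z_5$. For $(a,b)\neq(0,0)$ we have
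$$
|a\alpha-b|_5\ge|a^2+b^2|_5\ge\tfrac12h(a,b)^{-2},
$$
so $\alpha$ is non-singular; yet $|a\alpha-b-\gamma|_5\ge5$ for every $\gamma\notin\Z_5$. Theorem~\ref{thm:main} includes all the targets treated in \cite{BDGW} and allows non-integral $\bal$. By its last sentence, the range $X_\bal$ cannot be enlarged.
\end{remark}

Section~\ref{sec:outline} outlines the argument over the reals. The complete proof, which does not depend on that outline, consists of a classical lemma in Section~\ref{sec:aux} and the packing in Section~\ref{sec:proof}.

\section{An outline of the proof of Theorem~\ref{thm:real}}\label{sec:outline}

Take $c$ and a large $H$ as in Definition~\ref{def:real}, and let $\eps\le c$. Centre an open rectangle with sides $(\eps/H)^{\tau_i}$ at each of the points $\ba\bal \bmod \Z^n$ with $0\le a_j\le\frac12H^{\eta_j}$. These rectangles are disjoint, so their union has measure at least
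$$
2^{-m}H^\sigma\cdot(\eps/H)^\sigma=2^{-m}\eps^\sigma .
$$
The bound does not depend on $H$, so the set $E$ of points covered for infinitely many such $H$ has positive measure. We have used only half of the permitted range of each $a_j$, which leaves room to add any fixed integer vector to $\ba$. Hence every point of $E+\Gamma$ is approximable with constant $\eps$. Finally, the group $\overline\Gamma$ contains $E$, so it has positive measure and must be $\R^n$. The translates of $E$ by the dense group $\Gamma$ therefore cover almost everything.

\section{An auxiliary lemma}\label{sec:aux}

The following is a form of Steinhaus's theorem on difference sets \cite{Steinhaus}. We include the standard convolution proof, which goes back to Weil \cite{Weil}.

\begin{lemma}\label{lem:steinhaus}
Let $\Gamma$ be a countable subgroup of $\Q_S^n$, and let $E\subset\overline\Gamma$ be a Borel set with $0<\mu(E)<\infty$. Then $\overline\Gamma$ is open, and $E+\Gamma$ contains almost every point of $\overline\Gamma$.
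\end{lemma}

\begin{proof}
Let $A\subset\overline\Gamma$ be any Borel set of positive measure, and put $f(\bx)=\mu(A\cap(E+\bx))$. The function $f$ is continuous, because translation is continuous in $L^1(\mu)$, and $\int f\,d\mu=\mu(A)\mu(E)>0$ by Tonelli's theorem. So $\{f>0\}$ is a non-empty open subset of $\Q_S^n$ contained in $A-E\subset\overline\Gamma$. Taking $A=E$ shows that the group $\overline\Gamma$ has an interior point, and hence is open. For any $A$, the set $\{f>0\}$ must contain a point of $\Gamma$, so $A$ meets $E+\Gamma$. Therefore $\overline\Gamma\setminus(E+\Gamma)$ cannot have positive measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $W(\eps)$ be the set of $\bg\in\Q_S^n$ for which \eqref{eq:main} is soluble for infinitely many $H\in\N$. Clearly $W(\eps)\subset\overline\Gamma$.

\begin{proposition}\label{prop:packing}
Let $\bal$ be $(\bt,\be)$-non-singular. For every $\eps>0$ there is a Borel set $E\subset\Q_S^n$ with $0<\mu(E)<\infty$ and $E+\Gamma\subset W(\eps)$.
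\end{proposition}

\subsection{Proof of Proposition~\ref{prop:packing}}
Take $c$ and $\cH\subset\N$ as in \eqref{eq:nonsing}. We may assume that $\eps\le c$. For $H\in\cH$, let $V_H$ be the set of $\bv=(\ba,\bb)\in\Z^{m+n}$ with
$$
0\le v_\ell\le\tfrac12H^{\eta_\ell}\qquad(1\le\ell\le\omega),
$$
where, if $\infty\in S$, the vector $\bb$ is determined from $\ba$ by requiring $\ba\bal_\infty-\bb\in[0,1)^n$. Let
$$
R_H=\Big\{\bx\in\Q_S^n:\ |x_{i,\nu}|_\nu<\tfrac12(\eps/H)^{\tau_{i,\nu}}\text{ for all }i,\nu\Big\},
\qquad E_H=L(V_H)+R_H .
$$
The ball $\{|x|_\nu<r\}$ has measure $2r$ in $\R$ and at least $r/p$ in $\Q_p$. Hence, by \eqref{eq:weights},
$$
\#V_H\ge2^{-\omega}H^\sigma,\qquad \mu(R_H)\ge\kappa\,(\eps/H)^\sigma,
\qquad\text{where }\kappa=\prod_{p\in S^*}(2p)^{-n}.
$$
The rectangles $L\bv+R_H$ with $\bv\in V_H$ are pairwise disjoint. Indeed, if those of $\bv$ and $\bv'$ meet, then $|L(\bv-\bv')|_\bt<\eps/H$ and $h(\bv-\bv')\le H$, so $\bv=\bv'$ by \eqref{eq:nonsing}. Thus
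$$
\mu(E_H)\ge2^{-\omega}\kappa\,\eps^\sigma\qquad\text{for all }H\in\cH .
$$
All the sets $E_H$ lie in one compact set, since $\Gamma$ is bounded at each finite place, the real coordinates of $L(V_H)$ lie in $[0,1)$, and $R_H$ shrinks as $H$ grows. By continuity of measure from above, the set
$$
E=\bigcap_{N\ge1}\ \bigcup_{H\in\cH,\ H\ge N}E_H
$$
satisfies $2^{-\omega}\kappa\,\eps^\sigma\le\mu(E)<\infty$.

Now let $\bg=\bx+L\bw$ with $\bx\in E$ and $\bw\in\Z^{m+n}$. For infinitely many $H\in\cH$ there is $\bv\in V_H$ with $\bx\in L\bv+R_H$, and then
$$
|L(\bv+\bw)-\bg|_\bt=|L\bv-\bx|_\bt<\eps/H .
$$
Moreover $h(\bv+\bw)\le H$ as soon as $H$ is so large that $|w_\ell|\le\frac12H^{\eta_\ell}$ for all $\ell\le\omega$. Hence $\bg\in W(\eps)$.\qed

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:packing}}
The set $E$ lies in $W(\eps)\subset\overline\Gamma$, so Lemma~\ref{lem:steinhaus} applies. It shows that $\overline\Gamma$ is open and that almost every point of $\overline\Gamma$ belongs to $W(\eps)$. Taking $\eps=1,\frac12,\frac13,\dots$, we see that almost every $\bg\in\overline\Gamma$ belongs to every $W(\eps)$.

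Next we identify $\overline\Gamma$. As an open subgroup, it contains $\prod_{p\in S^*}p^k\Z_p^n$ for some $k\ge1$, as well as the factor $\R^n$ if $\infty\in S$. It also contains $\Z^n$, so it contains $\cO^n$ by the Chinese remainder theorem. Thus $X_\bal\subset\overline\Gamma$. Conversely, $X_\bal$ is an open, hence closed, subgroup containing $\Gamma$. So $\overline\Gamma=X_\bal$, which proves the first assertion. The last assertion follows too, because either property forces $\bg\in\overline\Gamma$.

It remains to check that the two properties are equivalent for $\bg$ outside the countable set $\Gamma$. If $\bg$ lies in every $W(\eps)$, there are integer vectors $\bv_k$ with $L\bv_k\to\bg$ and $h(\bv_k)|L\bv_k-\bg|_\bt\to0$. For each $T$, only finitely many $\bv$ satisfy $h(\bv)\le T$ and $|L\bv-\bg|_\bt\le1$, and none of them has $L\bv=\bg$. So $h(\bv_k)\to\infty$, which gives \eqref{eq:liminf}. In the other direction, \eqref{eq:liminf} gives \eqref{eq:main} with $H=\lceil h(\ba,\bb)\rceil$.\qed

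\end{document}
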